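\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[A Short Proof of McIntosh's Conjecture]
{A Short Proof of McIntosh's Conjecture on Franel Integrals and of Its Two Generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996, McIntosh conjectured an explicit multiple of the denominator of
$$I=\int_0^1((ax))((bx))((cx))((ex))\,dx,$$
and in 2022, Berndt, Xie, and Zaharescu proved that he was right. We give a half-page proof. It yields the stronger statement that $240L^3I$ is an integer, where $L$ is the least common multiple of $a,b,c,e$ divided by their greatest common divisor. The same argument proves and strengthens their two generalizations, to any even number of factors and to Bernoulli functions of higher index.
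\end{abstract}

\keywords{Franel integrals, Bernoulli functions}
\subjclass[2020]{11B68}
\maketitle

\section{Introduction}

\begin{defi}
Put $((x)):=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $((x)):=0$ for $x\in\Z$. The \emph{Franel integral} attached to positive integers $a_1,\dots,a_n$ is
$$I(a_1,\dots,a_n):=\int_0^1((a_1x))((a_2x))\cdots((a_nx))\,dx.$$
\end{defi}

Throughout, $(a_1,\dots,a_m)$ stands for a greatest common divisor. The substitution $x\mapsto 1-x$ shows that a Franel integral vanishes when $n$ is odd. For $n=2$, J.~Franel \cite{franel} found that
\begin{equation}\label{franel}
I(a,b)=\frac{(a,b)^2}{12ab},
\end{equation}
and this formula leads to one of the proofs of the reciprocity law for Dedekind sums \cite[p.~25]{rg}. Integrals with more factors were studied by G.~R.~H.~Greaves, R.~R.~Hall, M.~N.~Huxley, and J.~C.~Wilson \cite{ghhw}, and the case $n=4$ by R.~J.~McIntosh \cite{mcintosh}. No evaluation as simple as \eqref{franel} is known for four factors. However, McIntosh \cite[p.~194]{mcintosh} was led by computation to conjecture that $240\,G\,I(a,b,c,e)$ is always an integer, where
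\begin{equation}\label{G}
G:=\frac{a^3b^3c^3e^3\,(a,b,c)(a,b,e)(a,c,e)(b,c,e)}
{(a,b)^2(a,c)^2(a,e)^2(b,c)^2(b,e)^2(c,e)^2(a,b,c,e)^4}.
\end{equation}

B.~C.~Berndt, L.~Xie, and A.~Zaharescu \cite{bxz} established the conjecture, and theirs is the only earlier proof known to us. They first use a theorem of McIntosh to pass to the case in which any three of $a,b,c,e$ have no common factor. They then show that $\lcm(a,b,c,e)\cdot240\,G\,I$ is an integer. In a second and longer stage they show that this integer is divisible by each of $a,b,c,e$, by following the greatest common divisors in \eqref{G} through each type of monomial and each type of endpoint.

We show that the fine structure of \eqref{G} plays no role. Set
\begin{equation}\label{L}
L:=\frac{\lcm(a_1,\dots,a_n)}{(a_1,\dots,a_n)}.
\end{equation}
For $n=4$, all that matters about $G$ is that it is a multiple of $L^3$. Now write each factor of the integrand as a linear function minus a step function, and multiply out. A term with two or more step functions has degree at most $2$ in $x$, so it can contribute at most three factors $L$ to the denominator. A term with at most one step function can be integrated exactly. This is the whole proof, and it is given in Section 2. It needs neither McIntosh's reduction nor the second stage of \cite{bxz}.

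Two ingredients are taken from \cite{bxz}: the integration of the integrand as a piecewise polynomial, and the use of a power sum for the terms with one step function. The division of $[0,1]$ into $\lcm(a_1,\dots,a_n)$ equal parts is also used by S.~Brown \cite{brown}, who expresses Franel integrals through sums related to Dedekind sums. What we add is the replacement of $G$ by $L^3$, which allows the terms to be treated one at a time.

The paper \cite{bxz} contains two generalizations of the conjecture, and it is natural to ask whether they also follow in this way. They do, with the same constants, as we show in Sections 3 and 4. Only there do we need the Bernoulli polynomials $B_m(x)$, defined by
$$\frac{te^{xt}}{e^t-1}=\sum_{m=0}^\infty B_m(x)\frac{t^m}{m!},$$
the Bernoulli numbers $B_m:=B_m(0)$, and the periodic functions $\tilde B_m(x):=B_m(x-\lfloor x\rfloor)$. We use the following classical facts \cite[Chapter 24]{nist}. For $m\ge1$,
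\begin{equation}\label{facts}
B_m(x)=\sum_{r=0}^m\binom mr B_r\,x^{m-r},\qquad
B_m'(x)=mB_{m-1}(x),\qquad
\sum_{j=1}^{a-1}j^m=\frac{B_{m+1}(a)-B_{m+1}}{m+1}.
\end{equation}
Furthermore, $B_m(1)=B_m$ for $m\ge2$, and $B_m=0$ for odd $m\ge3$. Lastly, every Bernoulli number has a squarefree denominator (von Staudt--Clausen).

\section{A Short Proof of McIntosh's Conjecture}

\begin{theorem}\label{main}
Let $a,b,c,e$ be positive integers, and let $G$ and $L$ be given by \eqref{G} and \eqref{L}. Then $G/L^3$ and $240L^3I(a,b,c,e)$ are integers. In particular, so is their product $240\,G\,I(a,b,c,e)$.
\end{theorem}

\begin{proof}
Dividing $a,b,c,e$ by a common factor changes neither $L$ nor $G$, since both are homogeneous of degree $0$. It does not change $I$ either, since $\int_0^1h(dx)\,dx=\int_0^1h(x)\,dx$ when $h$ has period $1$ and $d$ is a positive integer. So assume that $(a,b,c,e)=1$, and hence that $L=\lcm(a,b,c,e)$.

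Let a prime occur in $a,b,c,e$, in some order, with exponents $\alpha\ge\beta\ge\gamma$ and $0$. Its exponent in $L^3$ is $3\alpha$, and its exponent in $G$ is
$$3(\alpha+\beta+\gamma)+\gamma-2(\beta+2\gamma)=3\alpha+\beta.$$
Thus $G/L^3$ is an integer.

Put $s_a(x):=\lfloor ax\rfloor+\frac12$. Except at finitely many points, the integrand is
$$\bigl(ax-s_a(x)\bigr)\bigl(bx-s_b(x)\bigr)\bigl(cx-s_c(x)\bigr)\bigl(ex-s_e(x)\bigr).$$
Multiply this out. Up to an integer factor, each term is $x^{4-r}$ times a product of $r$ of the step functions. We check that in each case the integral has a denominator dividing $240L^3$.

If $r=0$, the integral is $\frac15$.

If $r=1$, note that for $0\le x\le 1$ the number $\lfloor ax\rfloor$ counts the $j\in\{1,\dots,a\}$ with $j/a\le x$. Since $\sum_{j=1}^aj^4=\frac{a^5}5+\frac{a^4}2+\frac{a^3}3-\frac a{30}$, we obtain
\begin{equation}\label{one}
\int_0^1x^3s_a(x)\,dx=\frac18+\frac14\sum_{j=1}^a\left(1-\frac{j^4}{a^4}\right)
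=\frac a5-\frac1{12a}+\frac1{120a^3},
\end{equation}
and likewise for $b,c,e$. The denominator divides $120L^3$.

If $r=2,3,4$, then on each interval $\bigl(\frac jL,\frac{j+1}L\bigr)$ the product of the step functions is a constant in $2^{-r}\Z$, and the integral of $x^{4-r}$ is an integer divided by $(5-r)L^{5-r}$. Hence the denominator divides $12L^3$, $16L^2$, $16L$, respectively.
\end{proof}

The next example shows that neither the constant $240$ nor the exponent $3$ can be lowered.

\begin{example}[cf.\ {\cite[Example 2.1]{bxz}}]
The calculation in \eqref{one}, carried out for $1,x,x^2,x^3$, shows that the integrals of these functions against $((ax))$ over $[0,1]$ are $0$, $\frac1{12a}$, $\frac1{12a}$, $\frac1{12a}-\frac1{120a^3}$. Therefore
$$I(a,1,1,1)=\int_0^1((ax))\left(x-\tfrac12\right)^3dx=\frac{5a^2-2}{240a^3}.$$
Here $L=a$, and the fraction is in lowest terms whenever $a$ is an odd multiple of $3$.
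\end{example}

\begin{example}
For the quadruple $a,a,1,1$ we have $G=a^4$ and $L^3=a^3$. Thus Theorem \ref{main} says more than McIntosh's conjecture.
\end{example}

\section{Generalization to Any Even Number of Factors}

\begin{defi}
The \emph{denominator} of a polynomial with rational coefficients is the least common multiple of the denominators of its coefficients.
\end{defi}

For even $n\ge 2$ and positive integers $a_1,\dots,a_n$, put
$$X_m:=\prod_{1\le i_1<\dots<i_m\le n}(a_{i_1},\dots,a_{i_m}),\qquad
G_n:=\frac{X_1^{n-1}X_3^{n-3}\cdots X_{n-1}}{X_2^2X_4^4\cdots X_n^n}.$$
Thus $G_4=G$. The last assertion of the following theorem is \cite[Theorem 3.1]{bxz}.

\begin{theorem}\label{even}
Let $n\ge2$ be even, let $D$ be the denominator of $B_{n+1}(x)$, and set
$$C:=\lcm\bigl(2^n\cdot3\cdot5\cdots(n+1),\ nD\bigr).$$
Then $G_n/L^{n-1}$ and $CL^{n-1}I(a_1,\dots,a_n)$ are integers. In particular, so is $C\,G_n\,I(a_1,\dots,a_n)$.
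\end{theorem}

We first dispose of the two purely arithmetical points.

\begin{lemma}\label{gcdlemma}
$G_n/L^{n-1}$ is an integer.
\end{lemma}

\begin{proof}
The exponent of $X_m$ in $G_n$ is $n-m$ for odd $m$ and $-m$ for even $m$. Hence $G_n$ is homogeneous of degree
$$n\sum_{m\text{ odd}}\binom nm-\sum_m m\binom nm=0,$$
and we may assume that $(a_1,\dots,a_n)=1$. Let a prime occur in the $a_i$ with exponents $\alpha_1\ge\dots\ge\alpha_n=0$, after reordering. There are $\binom{j-1}{m-1}$ sets of $m$ indices with largest element $j$, so its exponent in $X_m$ is $\sum_j\binom{j-1}{m-1}\alpha_j$. In its exponent in $G_n$, the coefficient of $\alpha_1$ is therefore $n-1$, while for $j\ge2$ the coefficient of $\alpha_j$ is
$$n\sum_{m\text{ odd}}\binom{j-1}{m-1}-\sum_m m\binom{j-1}{m-1}=(n-1-j)\,2^{j-2}.$$
This is negative only for $j=n$, and $\alpha_n=0$. So the exponent is at least $(n-1)\alpha_1$.
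\end{proof}

\begin{lemma}\label{constlemma}
Both $2n$ and $n(n+1)D$ divide $C$.
\end{lemma}

\begin{proof}
The coefficient of $x^n$ in $B_{n+1}(x)$ is $-\frac{n+1}2$, so $D$ is even and $2n\mid nD\mid C$. For the second claim, only the primes $p\mid n+1$ need attention, since $nD\mid C$. Such a prime does not divide $n$, and it divides $D$ at most once, by the von Staudt--Clausen theorem. If $p<n+1$, then $p(n+1)$ divides $3\cdot5\cdots(n+1)$, which suffices. If $p=n+1$, then the coefficients of $B_p(x)$ are $1$, $0$, and $\binom prB_r$ for $0<r<p$. None of these has $p$ in its denominator, so $p\nmid D$, and $p\mid C$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
By Lemma \ref{gcdlemma}, it remains to treat $CL^{n-1}I$. As in Section 2, assume that $(a_1,\dots,a_n)=1$ and multiply out $\prod_i\bigl(a_ix-s_{a_i}(x)\bigr)$. Up to an integer factor, each term is $x^{n-r}$ times a product of $r$ step functions.

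If $r=0$, the integral is $\frac1{n+1}$, and $n+1$ divides $C$.

If $r=1$, then by \eqref{facts} and $B_{n+1}=0$, for $a=a_i$,
$$\int_0^1x^{n-1}s_a(x)\,dx=\frac1{2n}+\frac1n\sum_{j=1}^{a-1}\left(1-\frac{j^n}{a^n}\right)
=\frac{2a-1}{2n}-\frac{B_{n+1}(a)}{n(n+1)a^n}.$$
The polynomial $DB_{n+1}(x)$ has integer coefficients and no constant term, so $DB_{n+1}(a)$ is a multiple of $a$. By Lemma \ref{constlemma}, the denominator of the integral divides $Ca^{n-1}$, and hence $CL^{n-1}$.

If $r\ge2$, put $m:=n+1-r\le n-1$. Integrating over the intervals $\bigl(\frac jL,\frac{j+1}L\bigr)$, we see that the denominator divides $2^{n+1-m}mL^m$. The power of $2$ in $m$ is at most $2^{m-1}$, and the odd part of $m$ divides $3\cdot5\cdots(n+1)$. Hence this denominator also divides $CL^{n-1}$.
\end{proof}

\section{Generalization to Bernoulli Functions of Higher Index}

For positive integers $a_1,\dots,a_{2n}$, define
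$$I_q(a_1,\dots,a_{2n}):=\int_0^1\tilde B_q(a_1x)\tilde B_q(a_2x)\cdots\tilde B_q(a_{2n}x)\,dx.$$
For odd $q=2k+1\ge3$, the last assertion of the following theorem is \cite[Theorem 4.1]{bxz}. The parity of $q$ is irrelevant to our proof.

\begin{theorem}\label{higher}
Let $q\ge2$ and $n\ge1$, and put $P:=q(2n-1)$ and $N:=P+q+1$. Let $\beta$ be the least common multiple of the denominators of $B_q(x)$ and of $B_m(x)-B_m$ for $P+2\le m\le N$. Set
$$\Lambda:=\lcm(1,2,\dots,N),\qquad
B:=\beta^{2n}\lcm\left(\frac{N!}{(P+1)!},\,2n+1,\,2n+2,\,\dots,\,P+1\right).$$
Then $\beta^{2n}\Lambda L^PI_q(a_1,\dots,a_{2n})$ is an integer. In particular, so is $B\,G_{2n}^{\,q}\,I_q(a_1,\dots,a_{2n})$.
\end{theorem}

\begin{proof}
Every integer from $2n+1$ to $N$ divides $B/\beta^{2n}$. Every positive integer up to $2n$ has a multiple in that range, because $N>4n$. Thus $\beta^{2n}\Lambda\mid B$. Also $L^P\mid G_{2n}^{\,q}$ by Lemma \ref{gcdlemma}. So the second assertion follows from the first.

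Assume again that $(a_1,\dots,a_{2n})=1$. Expanding $B_q(a_ix-\lfloor a_ix\rfloor)$ in powers of $a_ix$, we find that
$$\tilde B_q(a_ix)=(a_ix)^q+R_i(x),\qquad
R_i(x)=\frac1\beta\sum_{d=0}^{q-1}c_{i,d}(x)\,(a_ix)^d,$$
where each $c_{i,d}$ is an integer-valued step function that jumps only at multiples of $1/a_i$. Multiply out $\prod_i\bigl((a_ix)^q+R_i(x)\bigr)$, and consider a term with $r$ of the factors $R_i$. We show that its integral has a denominator dividing $\beta^{2n}\Lambda L^P$.

If $r=0$, the integral is an integer multiple of $1/N$.

If $r=1$, the term is an integer multiple of $x^PR_i(x)=x^P\tilde B_q(ax)-a^qx^{N-1}$, where $a=a_i$. The second part again contributes a multiple of $1/N$. In the first part, integrate by parts $P$ times, using the continuity of $\tilde B_m$ for $m\ge2$. The last integral is a multiple of $\int_0^1\tilde B_{q+P}(ax)\,dx=0$, and so
\begin{align*}
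\int_0^1x^P\tilde B_q(ax)\,dx
&=\sum_{t=1}^P(-1)^{t-1}\frac{P!}{(P-t+1)!}\,\frac{q!}{(q+t)!}\,\frac{B_{q+t}}{a^t}\\
&=\frac{P!\,q!}{N!}\sum_{t=1}^P(-1)^{t-1}\binom N{q+t}\frac{B_{q+t}}{a^t}.
\end{align*}
By \eqref{facts}, each $\binom N{q+t}B_{q+t}$ is a coefficient of $B_N(x)-B_N$, and so lies in $\beta^{-1}\Z$. The factor $P!\,q!/N!=\int_0^1x^P(1-x)^q\,dx$ lies in $\Lambda^{-1}\Z$, since the integrand has integer coefficients and degree $N-1$. Hence the denominator divides $\beta\Lambda L^P$.

If $r\ge2$, then $\beta^{2n}$ times the term is a sum of functions $c(x)\prod_i(a_ix)^{d_i}$. Here $c$ is an integer-valued step function that jumps only at points of the form $j/a_l$, and $0\le d_i\le q$, with $d_i<q$ for at least two indices $i$. The integral of such a function is an integer combination of values of the antiderivative
$$\frac{x}{1+\sum_id_i}\prod_i(a_ix)^{d_i}$$
at points $x=j/a_l$. At such a point, $a_lx$ is an integer. The remaining linear factors, namely $x$ and the $a_ix$ with $i\ne l$, lie in $L^{-1}\Z$. Their number is $1+\sum_{i\ne l}d_i$, which is at most $P$ because $d_i<q$ for some $i\ne l$. Since $1+\sum_id_i\le N$, each value has a denominator dividing $\Lambda L^P$. This completes the proof.
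\end{proof}

\end{document}
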